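\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\X}{\mathfrak{X}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Tuples with normal cross-commutators]{Isometric tuples with normal cross-commutators}
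\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $n$-tuples of commuting isometries for which
\[
[V_j^*,V_i]=\text{normal}\qquad(i\neq j).
\]
The number $n$ is arbitrary and no compactness is assumed. The irreducible tuples are tensor products of explicit models attached to weighted trees. A measure class and a multiplicity function on the space of these models form a complete set of unitary invariants. This extends the theorem of De, Sarkar, Shankar and Sankar on pairs with compact normal cross-commutator, and answers their question on compact normal $n$-tuples. We also determine the invariant subspaces of $H^2(\D^n)$ with normal cross-commutators and, without assuming normality, those of $H^2(\D^2)$ whose cross-commutator has finite rank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the von Neumann--Wold theorem, an isometry on a Hilbert space is the direct sum of a unitary and a shift (Hilbert spaces are complex and separable throughout). The situation is much less clear for an \emph{isometric tuple}, that is, a tuple $V=(V_1,\ldots,V_n)$ of commuting isometries. Its \emph{cross-commutators} are the operators
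\[
T_{ij}:=V_j^*V_i-V_iV_j^*\qquad(i\neq j).
\]
When all of them vanish, the tuple is \emph{doubly commuting} and again has a Wold decomposition \cite{Slo,Sar}.

De, Sarkar, Shankar and Sankar \cite{DSSS} treated the case where $n=2$ and $T_{12}$ is compact and normal. Apart from a doubly commuting summand, such a pair is a direct sum of pairs of two kinds: $(M_z,\alpha M_z)$ on $H^2(\D)$, and pairs acting on certain invariant subspaces of $H^2(\D^2)$ found by Izuchi and Izuchi. They asked for the classification when $n>2$ \cite[Question 2]{DSSS}. In this paper we remove both the restriction on $n$ and the compactness.

\begin{definition}
An isometric tuple is cross-normal if $T_{ij}$ is normal for all $i\neq j$.
\end{definition}

The building blocks of cross-normal tuples come from trees. We write $[u,v]$ for the path between two vertices of a tree.

\begin{definition}\label{def tree}
A labelled tree on a nonempty set $S\subseteq\{1,\ldots,n\}$ consists of
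\begin{enumerate}
\item a finite tree $\tau$ with a weight $\lambda_e\in(0,1)$ on each edge $e$,
\item a map $\iota$ from $S$ to the vertices of $\tau$, not necessarily injective, whose image contains every vertex of degree at most $2$, and
\item numbers $\omega_i\in\T$, $i\in S$, with $\omega_{\min S}=1$.
\end{enumerate}
Vertices in $\iota(S)$ are called labelled. The associated tree matrix is
\[
\rho_{ij}=\omega_i\bar\omega_j\prod_{e\in[\iota(i),\iota(j)]}\lambda_e\qquad(i,j\in S).
\]
\end{definition}

The matrix $\rho$ determines the labelled tree (Theorem \ref{thm tree metric}). Attach a variable $z_v\in\T$ to each vertex $v$, let $m$ denote normalized Haar measure, and put
\[
d\mu_\tau=\prod_{e=\{u,v\}}\frac{1-\lambda_e^2}{|z_u-\lambda_ez_v|^2}\,dm.
\]
Call a polynomial in the $z_v$ \emph{reduced} if its degree in $z_v$ is at most $\deg v-2$ for every unlabelled $v$. Let $\clk_\rho$ be the closure of the reduced polynomials in $L^2(\mu_\tau)$. The \emph{tree tuple} of $\rho$ is
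\[
M^\rho=\big(\omega_iM_{z_{\iota(i)}}\big)_{i\in S}\quad\text{on }\clk_\rho.
\]

Now let $\X_n$ be the set of all data $x$ consisting of an unordered family $S_1,\ldots,S_p$, $p\geq0$, of disjoint nonempty subsets of $\{1,\ldots,n\}$, a tree matrix $\rho^a$ on each $S_a$, and a number $\zeta_k\in\T$ for each remaining index $k$. This is a finite disjoint union of Borel subsets of Euclidean spaces. Define an $n$-tuple $M^x$ on $\clk_{\rho^1}\otimes\cdots\otimes\clk_{\rho^p}$ as follows: the entries indexed by $S_a$ act as $M^{\rho^a}$ on the $a$-th factor, and each remaining entry is the scalar $\zeta_k$. A tuple is \emph{irreducible} if it has no nontrivial joint reducing subspace, and $\cong$ denotes joint unitary equivalence. Our main result is:

\begin{theorem}\label{main}
Let $n\geq1$.
\begin{enumerate}
\item For each $x\in\X_n$, the tuple $M^x$ is cross-normal and irreducible.
\item Every irreducible cross-normal $n$-tuple is unitarily equivalent to $M^x$ for exactly one $x\in\X_n$.
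\item Every cross-normal $n$-tuple $V$ has a representation
\[
V\cong\int_{\X_n}^\oplus M^x\otimes I_{\kappa(x)}\,d\nu(x),
\]
where $\nu$ is a finite Borel measure and $\kappa:\X_n\to\{1,2,\ldots,\infty\}$ is Borel. The class of $\nu$ and the function $\kappa$, modulo $\nu$-null sets, form a complete set of unitary invariants of $V$.
\end{enumerate}
\end{theorem}

For $n=2$, a labelled tree is a single vertex or a single edge, and we recover the building blocks of \cite{DSSS}. New ones appear for $n\geq3$. For instance, the tree with three labelled leaves and an unlabelled centre $o$ gives a triple acting on the closure of $\C[z_1,z_2,z_3]+z_o\C[z_1,z_2,z_3]$. Compactness rules out all the larger trees, and this answers the compact normal case of \cite[Question 2]{DSSS}:

\begin{coro}\label{cor compact}
An isometric tuple has compact normal cross-commutators if and only if it is the direct sum of a doubly commuting tuple and an at most countable family of tuples $M^x$ with $p=1$, consisting of
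\begin{enumerate}
\item[(a)] finitely many in which $|S_1|\geq2$ and the tree is a single vertex, and
\item[(b)] a finite or infinite sequence in which $|S_1|=2$ and the tree is a single edge, with weights tending to $0$ if the sequence is infinite.
\end{enumerate}
The doubly commuting summand, up to unitary equivalence, and the points $x$, counted with multiplicity, form a complete set of unitary invariants.
\end{coro}

Next we consider nonzero closed subspaces $\clm\subseteq H^2(\D^n)$ that are invariant under the coordinate multiplications. The cross-commutators of $\clm$ are those of the restricted tuple.

\begin{coro}\label{cor polydisc}
An invariant subspace $\clm$ of $H^2(\D^n)$ has normal cross-commutators if and only if $\clm=hH^2(\D^n)$, where $h\in H^\infty(\D^n)$ and
\[
|h|=\prod_{\{i,j\}\in F,\ i<j}|z_i-\lambda_{ij}z_j|^{-1}\quad\text{a.e. on }\T^n,
\]
for a forest $F$ on the vertex set $\{1,\ldots,n\}$ and numbers $0<|\lambda_{ij}|<1$. Every such weighted forest occurs.
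\end{coro}

Our last result drops normality. The description of the invariant subspaces of $H^2(\D^2)$ with rank-one cross-commutator is Problem 9 in Yang's survey \cite{Yang}; it is recorded as open in \cite{DSSS}, together with its finite rank version. Let $\Theta$ and $X$ be $(N+1)\times N$ inner matrix functions on $\D$ (so their boundary values are isometries) with $\Theta(0)=0$ and $\|X(0)\|<1$. Put
\[
\Delta(z,w)=\det\big(I-X(z)^*\Theta(w)\big),
\]
and let $\phi_0,\ldots,\phi_N$ be the maximal minors of $\Theta(w)-X(z)$. Call $(\Theta,X)$ \emph{admissible} if
\begin{equation}\label{eqn admissible}
\int_{\T^2}\re\tr\big(I-X(z)^*\Theta(w)\big)^{-1}\,dm=N.
\end{equation}
The integral is always at most $N$. Equality holds, for example, if $\|X^*\Theta\|_\infty<1$.

\begin{theorem}\label{thm finite rank}
Let $N\geq1$. An invariant subspace $\clm$ of $H^2(\D^2)$ has cross-commutator of rank $N$ if and only if it is generated by $h\phi_0,\ldots,h\phi_N$, for an admissible pair $(\Theta,X)$ and a measurable function $h$ with $|h|=1/|\Delta|$ a.e.\ on $\T^2$. Every admissible pair occurs. The subspaces arising from $(\Theta,X)$ and $(\Theta',X')$ carry unitarily equivalent isometric pairs if and only if $\Theta'=u\Theta v$ and $X'=uXv$ for constant unitaries $u,v$.
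\end{theorem}

Let us place these results among earlier work. Berger, Coburn and Lebow \cite{BCL} modelled general isometric tuples by unitaries and projections. Bercovici, Douglas and Foias \cite{BDF} showed how restrictive the relations among these operators are once $n\geq3$. The empty forest in Corollary \ref{cor polydisc} is the theorem of Mandrekar \cite{Man} and of Sarkar, Sasane and Wick \cite{SSW}. The one-edge model goes back to Izuchi and Ohno \cite{IO} and Izuchi and Izuchi \cite{II}, who answered questions of Nakazi \cite{Nak} on self-adjoint cross-commutators. Special classes of subspaces with rank-one cross-commutator are studied in \cite{II,II2}. Products of weights along the paths of a labelled tree are familiar from phylogenetics \cite{SS}.

The rank formula used in \cite{DSSS} gives no information for operators of infinite rank, and our method is different. Section \ref{sec prelim} derives relations among three entries of a cross-normal tuple. Section \ref{sec four} treats four entries, and this is where the trees appear. Section \ref{sec trees} analyzes the tree tuples. Sections \ref{sec class} and \ref{sec inv} prove Theorem \ref{main} and its corollaries. Section \ref{sec finite}, which is independent of the rest, proves Theorem \ref{thm finite rank}.

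\section{Preliminaries}\label{sec prelim}

In this section and the next, $V$ is a cross-normal tuple on $\clh$. We also allow equal indices, so that $T_{ii}=I-V_iV_i^*$. Note that $T_{ij}^*=T_{ji}$. Let $R_{ij}=R_{ji}$ be the projection onto the closure of the range of $T_{ij}$, and let $R_{ij}^\perp=I-R_{ij}$. Part (1) below was observed in \cite{DSSS}.

\begin{lemma}\label{lem three}
For all $i,j,k$:
\begin{enumerate}
\item $R_{ij}V_i=R_{ij}V_j=0$.
\item $T_{ij}$ commutes with $T_{kj}$ and $T_{jk}$.
\item $T_{ij}V_k=R_{ij}V_kT_{ij}$.
\item $R_{ij}^\perp V_kT_{ij}=R_{kj}^\perp V_iT_{kj}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $T_{ij}V_j=0=T_{ji}V_i$. By normality $\ker T_{ij}=\ker T_{ji}$, and (1) follows. Since $V_i$ and $V_k$ commute, the Jacobi identity gives
\begin{equation}\label{eqn Jacobi}
[T_{ij},V_k]=[T_{kj},V_i].
\end{equation}
Multiply on the left by $V_j^*$. By (1), the left side becomes $-V_j^*V_kT_{ij}=-T_{kj}T_{ij}$, and the right side becomes $-T_{ij}T_{kj}$. With Fuglede's theorem this gives (2).

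By (1) and (2), $T_{ij}$ annihilates the right side of \eqref{eqn Jacobi}. Hence $R_{ij}[T_{ij},V_k]=0$, which is (3). Thus $[T_{ij},V_k]=-R_{ij}^\perp V_kT_{ij}$, and \eqref{eqn Jacobi} becomes (4).
\end{proof}

By (3), $\ker T_{ij}$ is invariant under $V_k$, and $R_{ij}V_k$ commutes with $T_{ij}$ and $T_{ji}$. Therefore
\[
L_{ij}^k:=R_{ij}-V_k^*R_{ij}V_k=(R_{ij}^\perp V_kR_{ij})^*(R_{ij}^\perp V_kR_{ij})
\]
is a positive contraction that commutes with $T_{ij}$ and vanishes on $\ker T_{ij}$. By (4) and (1),
\begin{equation}\label{eqn L}
L_{ij}^kT_{ij}=V_k^*R_{ij}^\perp V_kT_{ij}=V_k^*V_iT_{kj}=T_{ik}T_{kj}.
\end{equation}
So the range projection of $L_{ij}^k$ is $R_{ik}R_{kj}$. In particular, $R_{ik}R_{kj}\leq R_{ij}$.

For a nonempty set $S$ of indices and $r\in S$, put
\[
R_S=\prod_{j\in S}R_{rj}.
\]
By the last inequality, $R_S$ is the projection onto $\bigcap_{i,j\in S}R_{ij}\clh$, so it does not depend on $r$. We put $R_\emptyset=I$ and write $R_{123}$ for $R_{\{1,2,3\}}$, and so on. The preceding remarks give the following rules.
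\begin{enumerate}
\item[(R1)] $R_SR_{S'}=R_{S\cup S'}$ if $S\cap S'\neq\emptyset$.
\item[(R2)] $R_SV_k=R_SV_kR_S$, and $R_SV_k=0$ if $k\in S$.
\item[(R3)] If $i,j\in S$, then $T_{ij}$ commutes with $R_S$, $R_SV_k$ and $V_k^*R_S$, and is injective on $R_S\clh$.
\item[(R4)] If $S\neq\emptyset$ and $x\in(R_S-R_{S\cup\{k\}})\clh$, then $V_kx\in R_S\clh$.
\end{enumerate}
For (R4), note that $R_{rk}x=0$. Hence $L_{rj}^kx=0$, that is, $V_kx\in R_{rj}\clh$, for all $j\in S$.

We also need the tree-metric theorem; see \cite{Bun} and \cite[Theorems 7.1.8 and 7.2.6]{SS}.

\begin{theorem}\label{thm tree metric}
Let $d$ be a pseudometric on a finite nonempty set $S$. Suppose that for any four distinct points, the largest of
\[
d(i,j)+d(k,l),\qquad d(i,k)+d(j,l),\qquad d(i,l)+d(j,k)
\]
occurs at least twice. Then there are a finite tree with positive edge lengths and a map $\iota$ as in Definition \ref{def tree} such that $d(i,j)$ is the length of $[\iota(i),\iota(j)]$. Such a representation is unique up to isomorphism.
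\end{theorem}

\section{A four-point formula}\label{sec four}

Lemma \ref{lem three} does not compare $T_{ij}$ and $T_{kl}$ when the four indices are distinct. The next lemma does, and it is the key step of the classification.

\begin{lemma}\label{lem four}
Take four distinct indices, denoted $1,2,3,4$, and let $\clg=R_{1234}\clh$. The operators $T_{ij}|_\clg$, $1\leq i,j\leq4$, commute. Write $t_{ij}=|T_{ij}|\big|_\clg$ and
\[
a=t_{12}t_{34},\qquad b=t_{13}t_{24},\qquad c=t_{23}t_{14}.
\]
Then
\begin{equation}\label{eqn four}
c\max(a,b)=b\max(a,c)=a\max(b,c).
\end{equation}
Moreover, $R_{12}V_4x=R_{123}V_4x$ for all $x$ in the spectral subspace $\{a\leq b\}$ of $\clg$.
\end{lemma}
\begin{proof}
On $\clg$, write $T_{ij}=u_{ij}t_{ij}$ with $u_{ij}$ unitary. By \eqref{eqn L} and the uniqueness of the polar decomposition,
\begin{equation}\label{eqn polar}
u_{ik}u_{kj}=u_{ij},\qquad L_{ij}^kt_{ij}=t_{ik}t_{kj}.
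\end{equation}
Since $u_{34}=u_{31}u_{14}$, Lemma \ref{lem three}(2) shows that $u_{34}$ commutes with $u_{12}$ and $t_{12}$. By symmetry, each $u_{ij}$ commutes with all the $u_{kl}$ and $t_{kl}$. We do not yet know that $t_{12}$ and $t_{34}$ commute, so for now we define
\[
a=t_{12}^{1/2}t_{34}t_{12}^{1/2},\qquad b=t_{13}^{1/2}t_{24}t_{13}^{1/2},\qquad c=t_{23}^{1/2}t_{14}t_{23}^{1/2}.
\]
These operators are positive and injective, and they commute with each other by Lemma \ref{lem three}(2). Put $s=(t_{12}t_{13}t_{23})^{1/2}$.

Consider the operators from $\clg$ to $\clh$ given by
\[
U=(R_{12}-R_{123})V_4|_\clg,\qquad U'=(R_{34}-R_{234})V_1|_\clg.
\]
By (R1) and (R2), $R_{34}U=R_{34}R_{12}V_4=-R_{34}R_{12}^\perp V_4$ on $\clg$. So Lemma \ref{lem three}(4) gives
\[
R_{34}UT_{12}=-R_{34}R_{42}^\perp V_1T_{42}=-U'T_{42}.
\]
Interchanging $1$ with $4$ and $2$ with $3$ gives $R_{12}U'T_{43}=-UT_{13}$. With $\Gamma=R_{12}R_{34}R_{12}$, we obtain
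\[
\Gamma UT_{12}T_{43}=UT_{13}T_{42}.
\]
The unitary parts cancel, because $u_{12}u_{43}=u_{13}u_{42}$ by \eqref{eqn polar}. Multiplying on the right by $s$, we get
\[
\Gamma Usa=Usb.
\]
Let $E$ be the spectral projection of $(a,b)$ for the set $\{a\leq b\}$, and let $h$ be the contraction $(a/b)E$. As $b$ has dense range, $UsE=\Gamma UsEh$. Iterating and taking adjoints gives
\[
EsU^*=h^kEsU^*\Gamma^k\qquad(k\geq1).
\]
Now $\Gamma^k$ converges strongly to the projection onto $R_{12}\clh\cap R_{34}\clh$. If $y$ lies in this intersection, then $R_{123}y=R_{1234}y$, and so $V_4^*(R_{12}-R_{123})y=0$ by (R2). Hence $U^*\Gamma^k\to0$ strongly, and
\begin{equation}\label{eqn UsE}
UsE=0.
\end{equation}

Let $\Lambda=R_{123}-V_4^*R_{123}V_4$. This self-adjoint operator vanishes on $\clg^\perp$ by (R2) and (R4), so we regard it as acting on $\clg$. By \eqref{eqn UsE} and \eqref{eqn polar},
\[
s\Lambda sE=sL_{12}^4sE=bcE.
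\]
Interchanging $2$ and $3$ shows that $s\Lambda s=ac$ on the spectral subspace $\{b\leq a\}$. Thus $s\Lambda s=c\max(a,b)$. Since $s$ and $\Lambda$ are symmetric in $1,2,3$, we obtain \eqref{eqn four}, and in particular
\[
s\Lambda s=a\max(b,c).
\]
The operator $t_{12}$ commutes with $s$, $b$ and $c$, and with $\Lambda$ by (R3). As $\max(b,c)$ has dense range, $t_{12}$ commutes with $a$, and therefore with $t_{34}$. By symmetry all the $t_{ij}$ commute, so $a,b,c$ are as in the statement. Finally, $s$ now commutes with $E$ and has dense range, so \eqref{eqn UsE} gives $UE=0$.
\end{proof}

\begin{proposition}\label{prop spectrum}
Let $S\neq\emptyset$. The operators $T_{ij}|_{R_S\clh}$, $i,j\in S$, are commuting normal operators. Their joint spectral measure is carried by the tree matrices on $S$.
\end{proposition}
\begin{proof}
Commutativity follows from Lemmas \ref{lem three} and \ref{lem four}. By (R3) and \eqref{eqn L}, almost every point $\rho$ of the joint spectrum has nonzero entries and satisfies
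\[
\rho_{ii}=1,\qquad\rho_{ji}=\bar\rho_{ij},\qquad0<\rho_{ik}\rho_{kj}/\rho_{ij}\leq1.
\]
Hence $d(i,j)=-\log|\rho_{ij}|$ is a pseudometric. Also $\rho_{ij}=\omega_i\bar\omega_j|\rho_{ij}|$, where $\omega_i=\rho_{ir}/|\rho_{ir}|$ and $r=\min S$. Positive numbers that satisfy \eqref{eqn four} attain their minimum at least twice. So Theorem \ref{thm tree metric} applies to $d$, and we take $\lambda_e=\exp(-\text{length of }e)$.
\end{proof}

The second consequence of Lemma \ref{lem four} will let us compute inner products inductively. Let $\cln(V)$ be the unital von Neumann algebra generated by all the operators $T_{ij}$ and $V_iV_j^*$. It contains every $R_S$ and every $V_l^*V_k$.

\begin{proposition}\label{prop algebra}
$V_l^*R_SV_k\in\cln(V)$ for all $S$, $k$ and $l$.
\end{proposition}
\begin{proof}
We may assume that $S\neq\emptyset$ and $k\notin S$. Fix $r\in S$. We claim that
\begin{equation}\label{eqn reduce}
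R_SV_k=\sum_{j\in S}R_{rj}V_kE_j
\end{equation}
for some projections $E_j\in\cln(V)$ with sum $R_S$. This is trivial if $S=\{r\}$. Otherwise, split $R_{S\cup\{k\}}\clh$ into spectral subspaces $E_j\clh$, $j\in S\setminus\{r\}$, such that on $E_j\clh$ the quantity $|\rho_{ik}/\rho_{ri}|$, $i\in S\setminus\{r\}$, is largest at $i=j$. Put $E_r=R_S-R_{S\cup\{k\}}$.

Let $x\in E_j\clh$ with $j\neq r$. Lemma \ref{lem four}, applied to the indices $(r,j,i,k)$, gives $R_{rj}V_kx\in R_{ri}\clh$ for every $i\in S\setminus\{r,j\}$. Thus $R_{rj}V_kx=R_SV_kx$. The same equality holds for $j=r$ by (R4). This proves \eqref{eqn reduce}.

It now suffices to show that $V_l^*R_{rj}V_k\in\cln(V)$. There are bounded Borel functions $f_q$ such that $T_{rj}f_q(T_{rj})\to R_{rj}$ strongly. So an operator $Y=YR_{rj}$ lies in $\cln(V)$ as soon as $YT_{rj}$ does, and similarly on the left. For $l=k$, \eqref{eqn L} therefore gives $V_k^*R_{rj}V_k\in\cln(V)$. With \eqref{eqn reduce}, this proves the proposition whenever $l=k$.

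For general $l$, Lemma \ref{lem three}(4) gives
\[
T_{rj}^*V_l^*R_{rj}^\perp V_kT_{rj}=T_{lj}^*\,V_r^*\big(I-R_{lj}-R_{kj}+R_{\{j,k,l\}}\big)V_r\,T_{kj}.
\]
The right side lies in $\cln(V)$ by the case just proved. Hence so does
\[
V_l^*R_{rj}V_k=R_{rj}V_l^*V_kR_{rj}-R_{rj}V_l^*R_{rj}^\perp V_kR_{rj}.\qedhere
\]
\end{proof}

\section{On tree tuples}\label{sec trees}

We first ignore the labels. For a finite weighted tree $\tau$, let $\clh_\tau$ be the closure of all polynomials in $L^2(\mu_\tau)$, and write $M_v$ for multiplication by $z_v$ on $\clh_\tau$. The probability measure $\mu_\tau$ is invariant under simultaneous rotation of the variables. So homogeneous polynomials of different degrees are orthogonal, and $M_v^*$ lowers the degree by one.

For a subtree $\sigma$, let $\Pi_\sigma$ be the projection onto $\bigcap_{v\in\sigma}\ker M_v^*$. The components of $\tau\setminus\sigma$ are called the \emph{branches} of $\sigma$. A branch $B$ is joined to $\sigma$ by a single edge $\{b,s\}$, with $b\in B$ and $s\in\sigma$, whose weight we denote by $\lambda_B$. Let $D_B$ be the adjoint of multiplication by $z_b$ on $\clh_B$. For a polynomial $f$ in the variables of $B$, put
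\[
\tilde f=f-\lambda_Bz_sD_Bf.
\]

\begin{lemma}\label{lem product}
For each branch $B$ of $\sigma$, let $f_B$ be a polynomial in the variables of $B$. Then
\[
\Pi_\sigma\prod_Bf_B=\prod_B\tilde f_B.
\]
\end{lemma}
\begin{proof}
Let $f$ and $g$ be homogeneous polynomials in the variables of $B$ with $q=\deg f-\deg g\geq0$. Expanding the Poisson kernel and using rotation invariance, we get
\[
\int f\bar g\,\frac{1-\lambda_B^2}{|z_b-\lambda_Bz_s|^2}\,d\mu_B=(\lambda_Bz_s)^q\langle f,z_b^qg\rangle_{\clh_B}.
\]
If $q\geq1$, replacing $f$ by $\lambda_Bz_sD_Bf$ gives the same value. So the integral vanishes when $f$ is replaced by $\tilde f$.

We may assume that the $f_B$ are homogeneous. Let $g$ be a monomial of the same degree as $\prod f_B$ that is divisible by some $z_v$ with $v\in\sigma$. For some $B$, the degree of $g$ in the variables of $B$ is less than $\deg f_B$. Integrating over these variables first, we get $\prod\tilde f_B\perp g$. Thus $\prod\tilde f_B\in\Pi_\sigma\clh_\tau$. Finally, $\prod f_B-\prod\tilde f_B$ lies in $\sum_{v\in\sigma}z_v\clh_\tau$.
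\end{proof}

\begin{lemma}\label{lem commutator}
For all vertices $u$ and $v$,
\[
M_v^*M_u-M_uM_v^*=\lambda_{uv}\Pi_{[u,v]},\qquad\text{where }\lambda_{uv}=\prod_{e\in[u,v]}\lambda_e.
\]
\end{lemma}
\begin{proof}
The case $u=v$ is trivial. For $u\neq v$ we use induction on the number of vertices. After multiplication on the left by the isometry $M_v$, the claim reads
\[
M_u\Pi_{\{v\}}-\Pi_{\{v\}}M_u=\lambda_{uv}M_v\Pi_{[u,v]}.
\]
Both sides vanish on $z_v\clh_\tau$. Any other monomial has the form $\prod f_B$, where $B$ runs over the branches of $\{v\}$. Let $B_0$ be the branch containing $u$, let $b\in B_0$ be adjacent to $v$, and put $f=f_{B_0}$. By Lemma \ref{lem product}, the left side sends $\prod f_B$ to
\[
\lambda_{B_0}z_v\big(D_{B_0}(z_uf)-z_uD_{B_0}f\big)\prod_{B\neq B_0}\tilde f_B.
\]
By induction, the bracket equals $\lambda_{ub}\Pi_{[u,b]}f$, computed in $\clh_{B_0}$. The branches of $[u,v]$ in $\tau$ are the branches of $[u,b]$ in $B_0$ together with the $B\neq B_0$. So, by Lemma \ref{lem product} again, the displayed expression equals $\lambda_{uv}z_v\Pi_{[u,v]}\prod f_B$.
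\end{proof}

Now let $\tau$ be a labelled tree on $S$. Write $[f]$ for the polynomial obtained from $f$ by setting all labelled variables equal to zero. For a branch $B$, let $\cla_B$ be the space of reduced polynomials in the unlabelled variables of $B$. Degrees of vertices are always computed in $\tau$.

\begin{lemma}\label{lem branch}
The operator $D_B$ preserves the reduced polynomials in the variables of $B$. The map $f\mapsto([f],[D_Bf])$ sends these polynomials onto $\cla_B\oplus\cla_B$.
\end{lemma}
\begin{proof}
We use induction on the size of $B$. Let $B_1,\ldots,B_p$ be the components of $B\setminus\{b\}$, so that $p=\deg b-1$. We have $D_B(z_bf)=f$. For polynomials $f_l$ in the variables of $B_l$, Lemma \ref{lem product} applied in $B$ gives
\begin{equation}\label{eqn DB}
z_bD_B(f_1\cdots f_p)=f_1\cdots f_p-\tilde f_1\cdots\tilde f_p.
\end{equation}
So $D_B(f_1\cdots f_p)$ has degree at most $p-1=\deg b-2$ in $z_b$. This proves the first assertion.

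Since $[g]=g$ for $g\in\cla_B$, it remains to show that $(0,g)$ is attained for each monomial $g\in\cla_B$. If $b$ is labelled, take $f=z_bg$. Otherwise $g=z_b^{t-1}g_1\cdots g_p$, with $1\leq t\leq p$ and $g_l\in\cla_{B_l}$. By induction, choose $f_l$ with image $(0,g_l)$ for $l\leq t$ and with image $(g_l,0)$ for $l>t$. Then $f=f_1\cdots f_p$ satisfies $[f]=0$, and by \eqref{eqn DB}, $[D_Bf]$ is a nonzero multiple of $g$.
\end{proof}

\begin{proposition}\label{prop model}
The tuple $M^\rho$ is cross-normal and has the following properties.
\begin{enumerate}
\item $T_{ij}=\rho_{ij}R_{ij}$, and $R_{ij}$ is the restriction of $\Pi_{[\iota(i),\iota(j)]}$ to $\clk_\rho$.
\item $R_S$ is the projection onto the constants.
\item For all $i,j\in S$, the subspace $R_{ij}\clk_\rho+\sum_{k\in S}z_{\iota(k)}\clk_\rho$ is dense in $\clk_\rho$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $v$ be labelled. We have $z_vM_v^*=I-\Pi_{\{v\}}$, so Lemmas \ref{lem product} and \ref{lem branch} show that $M_v^*$ preserves the reduced polynomials. Thus $\clk_\rho$ reduces $M_v$. Lemma \ref{lem commutator} now gives (1), and with it cross-normality. Every vertex lies on a path between labelled vertices, so (2) follows.

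For (3), let $\sigma=[\iota(i),\iota(j)]$. Take a reduced monomial in the unlabelled variables, say
\[
g=\prod_{s\in\sigma}z_s^{\alpha_s}\prod_Bg_B,
\]
where $B$ runs over the branches of $\sigma$. An unlabelled vertex $s\in\sigma$ is interior to $\sigma$, so $\deg s-2\geq\alpha_s$ branches are attached to it. For $\alpha_s$ of these branches, use Lemma \ref{lem branch} to choose $f_B$ with image $(0,g_B)$. For all remaining branches choose $f_B$ with image $(g_B,0)$. By Lemma \ref{lem product}, $[\Pi_\sigma\prod f_B]$ is a nonzero multiple of $g$. Since $f-[f]\in\sum_kz_{\iota(k)}\clk_\rho$ for every reduced $f$, the subspace in (3) contains all reduced polynomials.
\end{proof}

\section{Classification of irreducible tuples}\label{sec class}

Let $V=(V_i)_{i\in S}$ be a cross-normal tuple on $\clh$. By Proposition \ref{prop spectrum} and the spectral theorem,
\[
R_S\clh=\int^\oplus\cle_\rho\,d\nu(\rho),
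\]
where $\nu$ is a measure on the tree matrices and $T_{ij}$ acts as multiplication by $\rho_{ij}$. There are finitely many shapes $(\tau,\iota)$, and for each shape the weights and phases depend continuously on $\rho$. So we may form
\[
\hat V=\int^\oplus M^\rho\otimes I\,d\nu(\rho)\quad\text{on}\quad\clk=\int^\oplus\clk_\rho\otimes\cle_\rho\,d\nu(\rho).
\]
Operators associated with $\hat V$ carry a hat. Write $\clk=\bigoplus_{d\geq0}\clk_d$, where $\clk_d$ is the homogeneous part of degree $d$. Thus $\clk_0=R_S\clh$. For $r\in S$, let $\mathcal S_r$ consist of $\emptyset$ and the subsets of $S$ that contain $r$.

\begin{lemma}\label{lem span}
Let $r,s\in S$ and $d\geq0$. Each of the following sets is total in $\clk_{d+1}$:
\begin{enumerate}
\item $\hat R_{rs}\clk_{d+1}\cup\bigcup_k\hat V_k\clk_d$;
\item $\{\hat R_A\hat V_kx:A\in\mathcal S_r,\ k\in S,\ x\in\clk_d\}$.
\end{enumerate}
\end{lemma}
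\begin{proof}
Part (1) is Proposition \ref{prop model}(3), applied in each fibre. Let $y\in\clk_{d+1}$ be orthogonal to the set in (2). By (R1), so is $\hat R_{rs}^\perp y$, which therefore vanishes by (1). As $s$ is arbitrary, $y=\hat R_Sy\in\clk_0$. Hence $y=0$.
\end{proof}

\begin{theorem}\label{thm rigidity}
The inclusion of $\clk_0$ in $\clh$ extends to an isometry $J:\clk\to\clh$ such that $J\hat V_k=V_kJ$ and $J\hat V_k^*=V_k^*J$ for all $k\in S$.
\end{theorem}
\begin{proof}
We construct isometries $J_d:\clk_d\to\clh$ such that, for all indices,
\begin{equation}\label{eqn induction}
J_d\hat T_{ij}=T_{ij}J_d,\qquad J_d\hat V_k=V_kJ_{d-1},\qquad V_k^*J_d=J_{d-1}\hat V_k^*,
\end{equation}
where $\clk_{-1}=\{0\}$. The inclusion $J_0$ has these properties.

Suppose that $J_d$ has been constructed. By \eqref{eqn induction}, its graph is invariant under the generators of $\cln(\hat V\oplus V)$. These form a self-adjoint family, so the graph reduces the whole algebra. Applying Proposition \ref{prop algebra} to the cross-normal tuple $\hat V\oplus V$, we get
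\begin{equation}\label{eqn Gram}
J_d\hat V_l^*\hat R_A\hat V_k=V_l^*R_AV_kJ_d\qquad(A\subseteq S,\ k,l\in S).
\end{equation}
Fix $r\in S$. For $A,A'\in\mathcal S_r$ we have $R_AR_{A'}=R_{A\cup A'}$, and likewise for $\hat V$. So, by \eqref{eqn Gram} and Lemma \ref{lem span}(2), the formula
\[
J^{(r)}(\hat R_A\hat V_kx)=R_AV_kJ_dx\qquad(A\in\mathcal S_r,\ x\in\clk_d)
\]
defines an isometry on $\clk_{d+1}$. It satisfies $J^{(r)}\hat V_k=V_kJ_d$ and, by \eqref{eqn Gram}, $V_l^*J^{(r)}=J_d\hat V_l^*$. It also satisfies $J^{(r)}\hat T_{rj}=T_{rj}J^{(r)}$, because
\[
T_{rj}R_AV_k=R_{A\cup\{r,j\}}V_kT_{rj}\qquad(A\in\mathcal S_r).
\]

Next we show that $J^{(r)}$ does not depend on $r$. The maps $J^{(r)}$ and $J^{(s)}$ agree on each $\hat V_k\clk_d$. They also agree on the vectors $\hat R_A\hat V_kx$ with $r,s\in A$, and these are total in $\hat R_{rs}\clk_{d+1}$ by Lemma \ref{lem span}(2). Hence $J^{(r)}=J^{(s)}$ by Lemma \ref{lem span}(1). Their common value $J_{d+1}$ intertwines all the $T_{ij}$, so it satisfies \eqref{eqn induction}.

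Finally, let $d\geq e$, $x\in\clk_d$ and $y\in\clk_e$. Then
\[
\langle R_AV_kJ_dx,J_ey\rangle=\langle J_dx,J_{e-1}\hat V_k^*\hat R_Ay\rangle.
\]
By induction on $e$, the ranges of the $J_d$ are mutually orthogonal. So $J=\bigoplus_dJ_d$ is the required isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (2)]
By Proposition \ref{prop model}, the $C^*$-algebra generated by $M^\rho$ contains the rank-one projection onto the constants. By Lemma \ref{lem span}(2), the vector $1$ is cyclic for this algebra. So $M^\rho$ is irreducible, and hence so is each $M^x$.

In $M^x$, the operator $T_{ij}$ is $\rho^a_{ij}$ times a nonzero projection if $i,j\in S_a$, and is zero otherwise. Thus $M^x$ is cross-normal. Its unitary equivalence class determines the sets $S_a$, the matrices $\rho^a$ and the scalars $\zeta_k$.

Now let $V$ be an irreducible cross-normal $n$-tuple on $\clh$. We use induction on $n$. If all the $V_i$ are unitary, then they are scalars and $\clh=\C$. Otherwise choose a maximal nonempty set $S$ with $R_S\neq0$. Apply Theorem \ref{thm rigidity} to $(V_i)_{i\in S}$, and put $\cll=J\clk$. This is the closed span of the vectors $wf$, where $f\in R_S\clh$ and $w$ is a word in the $V_i$ and $V_i^*$, $i\in S$.

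Let $i\in S$ and $k\notin S$. By maximality, $R_{ik}R_S=R_{S\cup\{k\}}=0$, so $\ker R_{ik}$ contains $R_S\clh$. This kernel is invariant under every $V_l$ and under every $R_A$ with $i\in A$. By Lemma \ref{lem span}(2), it contains $\cll$. Thus $T_{ik}=T_{ki}=0$ on $\cll$. Moreover, $R_S\clh$ reduces $V_k$ by (R2) and (R4). Therefore, for $w$ and $f$ as above,
\[
V_kwf=wV_kf,\qquad V_k^*wf=wV_k^*f.
\]
So $\cll$ reduces $V$, which forces $\cll=\clh$, and $V_k$ doubly commutes with $V_i$.

For $i,j\in S$, let $Z_{ij}$ be multiplication by $\rho_{ij}$ on $\clk$, transferred to $\clh$ by $J$. Then $Z_{ij}wf=wT_{ij}f$. By (R3) and the last display, $Z_{ij}$ commutes with every entry of $V$ and its adjoint. Hence $Z_{ij}$ is a scalar, and $\nu$ is concentrated at a single point $\rho$. Thus $\clh=\clk_\rho\otimes\cle$ and $(V_i)_{i\in S}=M^\rho\otimes I$. As $M^\rho$ is irreducible, $V_k=I\otimes V_k'$ for $k\notin S$. If $S=\{1,\ldots,n\}$, then $\cle=\C$. Otherwise $(V_k')_{k\notin S}$ is irreducible and cross-normal, and the induction hypothesis completes the proof.
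\end{proof}

\section{Complete unitary invariants}\label{sec inv}

\begin{proof}[Proof of Theorem \ref{main}, part (3)]
Let $\mathfrak A$ be the universal unital $C^*$-algebra generated by a cross-normal $n$-tuple. It is separable, and its irreducible representations are given by the tuples $M^x$. The image of each of them contains a rank-one projection, namely the product of the $R_{S_a}$. Hence $\mathfrak A$ is of type I \cite[Theorem 9.1]{Dix}.

For such an algebra, the spectrum $\hat{\mathfrak A}$ is a standard Borel space. Every representation on a separable space is a direct integral over $\hat{\mathfrak A}$ of multiples of irreducible representations, and the measure class and the multiplicity function are complete invariants \cite[Sections 4.6 and 8.6]{Dix}. For fixed tree shapes, the matrix coefficients of $M^x$ between monomials depend continuously on $x$. So $x\mapsto M^x$ induces a Borel bijection from $\X_n$ onto $\hat{\mathfrak A}$. A Borel bijection between standard Borel spaces is a Borel isomorphism, and the result follows.
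\end{proof}

\begin{proof}[Proof of Corollary \ref{cor compact}]
In the summands (a) and (b), each nonzero cross-commutator is $\rho_{ij}$ times a rank-one projection. This proves sufficiency.

For necessity, decompose $V$ as in Theorem \ref{main}. The points $x$ with all $|S_a|=1$ contribute the doubly commuting summand. A compact normal $T_{ij}$ commutes with the diagonal algebra, and its nonzero eigenvalues have finite multiplicity. So $\nu$ is atomic on the remaining points, and at each such atom $x$ the cross-commutators of $M^x$ have finite rank.

Since every $\clk_\rho$ is infinite-dimensional, such an atom has $p=1$. Let $i\neq j$ be in $S_1$, and let $\sigma=[\iota(i),\iota(j)]$. If $\sigma\neq\tau$, then some leaf $v$ lies outside $\sigma$, and $v$ is labelled. By Lemma \ref{lem product}, the vectors $\Pi_\sigma z_v^d$, $d\geq0$, are nonzero and mutually orthogonal. Then $T_{ij}$ has infinite rank, a contradiction. So $\sigma=\tau$ for every pair $i\neq j$ in $S_1$. This leaves a single vertex, or a single edge with $|S_1|=2$.

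The conditions on the number of summands and on the weights express the compactness of the direct sum. The last assertion follows from Theorem \ref{main}(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor polydisc}]
If $f$ and $g$ lie in orthogonal reducing subspaces of $\clm$, then all Fourier coefficients of $f\bar g$ vanish, so $f=0$ or $g=0$. Thus the tuple on $\clm$ is irreducible.

Suppose that it is cross-normal. Then there is a unitary $J$ intertwining some $M^x$ with it. Put $h=J1$. Since $(z_i-\zeta)h\neq0$ and $(z_i-\zeta z_j)h\neq0$ for $\zeta\in\T$ and $i\neq j$, no entry of $M^x$ is a scalar and no vertex carries two labels. After rotating the coordinates, we may identify the labelled variables with $z_1,\ldots,z_n$.

Let $W>0$ be the density of the product of the measures of the trees. Suppose that some vertex $v$ is unlabelled, and put $g=Jz_v$. Comparing Fourier coefficients gives
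\[
|h|^2=|g|^2=\int W\,dm,\qquad g\bar h=\int z_vW\,dm,
\]
where the integrals are taken over the unlabelled variables. This is impossible, since $|\int z_vW\,dm|<\int W\,dm$. So all vertices are labelled, $|h|^2=W$, and $\clm=hH^2(\D^n)$. Multiplying $h$ by a constant and undoing the rotation gives the stated form.

Conversely, as $F$ has no cycles, a rotation of the coordinates makes all the $\lambda_{ij}$ positive. Multiplication by a constant multiple of $h$ then identifies some $M^x$ with the tuple on $hH^2(\D^n)$. Finally, $h$ exists for every weighted forest: by a theorem of Rudin \cite[Section 3.5]{Rud}, every positive continuous function on $\T^n$ is a.e.\ the modulus of a function in $H^\infty(\D^n)$.
\end{proof}

\section{Finite rank cross-commutators}\label{sec finite}

In this section we prove Theorem \ref{thm finite rank}. We use the description of a pair as a shift together with an inner multiplier (see \cite{BDF2}), and the perturbations of compressed shifts introduced by Clark \cite{Clark} and by Ball and Lubin \cite{BL}.

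Let $\Theta$ be an $(N+1)\times N$ inner function with $\Theta(0)=0$. Put
\[
K=H^2(\D;\C^{N+1})\ominus\Theta H^2(\D;\C^N),
\]
with variable $w$, and let $C:K\to\C^N$ be the adjoint of the isometry $c\mapsto\bar w\Theta c$. The compressed shift on $K$ is $S_\Theta f=wf-\Theta Cf$. It is a partial isometry with kernel $C^*\C^N$, and $\ker S_\Theta^*$ is the space $\C^{N+1}$ of constants.

\begin{lemma}\label{lem Clark}
Let $X$ be a constant $(N+1)\times N$ isometry. Put $b=X^*\Theta$ and $U=S_\Theta+XC$, and let $\phi$ be the row of signed maximal minors of $\Theta-X$. Then
\[
\int_\T\re\tr(I-b)^{-1}\,dm\leq N,
\]
with equality if and only if the isometry $U$ is a shift. In that case, $f\mapsto\phi f/\det(I-b)$ is a unitary from $K$ onto $H^2(\D)$ that intertwines $U$ with $M_w$.
\end{lemma}
\begin{proof}
Let $e$ be a unit vector in $\ker X^*$, so that $\ker U^*=\C e$. Put
\[
\psi=e^*+e^*\Theta(I-b)^{-1}X^*.
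\]
Then $\psi(\Theta-X)=0$ and $\psi e=1$. These two relations determine $\psi$, and Cramer's rule shows that $\psi$ is a unimodular constant times $\phi/\det(I-b)$. They also give
\[
\psi(w)\big(I-\Theta(w)\Theta(w')^*\big)\psi(w')^*=\psi(w)ee^*\psi(w')^*=1.
\]
Comparing reproducing kernels, we see that $Gf=\psi f$ defines a coisometry $G:K\to H^2(\D)$. Since $Uf=wf-(\Theta-X)Cf$, we have $GU=M_wG$. The compression $GUG^*=M_w$ is an isometry, so $\ker G$ reduces $U$. Also $Ge=1$, so $e\perp\ker G$ and $U$ is unitary on $\ker G$. Hence $U$ is a shift if and only if $\ker G=\{0\}$.

On $\T$ we have $\Theta^*ee^*\Theta=I-b^*b$. So, for an orthonormal basis $\{c_j\}$ of $\C^N$,
\[
N\geq\sum_j\|GXc_j\|^2=\int_\T\big(2\re\tr(I-b)^{-1}-N\big)\,dm.
\]
Equality holds if and only if $X\C^N\perp\ker G$. In that case $\ker G$ is orthogonal to all constants, and $U^*$ acts on it as the backward shift. Hence $\ker G=\{0\}$.
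\end{proof}

Note that $\Delta$ is a bounded analytic function of $(\bar z,w)$ with $\Delta(z,0)=1$. Hence $\log|\Delta|\in L^1(\T^2)$. The next lemma adapts Rudin's construction \cite[Sections 2.4 and 3.5]{Rud}, with quotients of inner functions in place of trigonometric monomials; compare also \cite{Alek}. We write $P[\,\cdot\,]$ for the Poisson integral on $\D^2$.

\begin{lemma}\label{lem h}
There is an analytic function $h$ on $\D^2$ with $\log|h|\leq P[-\log|\Delta|]$ whose radial limits have modulus $1/|\Delta|$ a.e.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the $*$-algebra generated by the inner functions of $z$ alone and of $w$ alone. By the Douglas--Rudin theorem \cite{DR}, quotients of inner functions are uniformly dense among the unimodular functions on $\T$. So the uniform closure of $\mathcal D$ is a $C^*$-algebra containing $\Delta$.

Put $u=1+\log(2^N/|\Delta|)\geq1$. For $k\geq1$, choose a real $p_k\in\mathcal D$ within $2^{-k-2}$ of $\min(u,k)-2^{-k}$, and put $p_0=0$. Then $\varphi_k=p_k-p_{k-1}>0$ and $u=\sum_k\varphi_k$. Choose inner functions $I_k$ on $\D^2$ such that $I_k\varphi_k\in H^\infty(\D^2)$, with both $I_k$ and $I_k\varphi_k$ vanishing at $0$. Define
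\[
g_k=\frac{-2(I_k\varphi_k)}{1-I_k}.
\]
The radial limits of $\re g_k$ equal $\varphi_k$ a.e. For $0<t<1$, the bounded function $-2t(I_k\varphi_k)/(1-tI_k)$ has real part at most $\varphi_k$ on $\T^2$. Letting $t\to1$ gives $\re g_k\leq P[\varphi_k]$.

A nonnegative separately harmonic function on $\D^2$ is the Poisson integral of a positive measure, and its radial limits give the absolutely continuous part of that measure \cite[Chapter 2]{Rud}. Hence $\re g_k=P[\varphi_k-\sigma_k]$, where $\sigma_k\geq0$ is singular. As $g_k(0)=0$, the mass of $\sigma_k$ is $\int\varphi_k\,dm$. So $\sigma=\sum_k\sigma_k$ is a finite singular measure, and $g=\sum_kg_k$ converges locally uniformly, with $\re g=P[u-\sigma]$.

Take $h=2^{-N}e^{g-1}$. This function lies in the Nevanlinna class, so it has radial limits a.e.\ \cite[Section 3.3]{Rud}, and they have the required modulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm finite rank}]
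We begin with a general remark. Let $(V_1,V_2)=(M_z,M_\Phi)$ on $H^2(\D;\clw)$, with $\Phi$ inner, and put $F=\Phi(0)$. Then $T_{21}^*T_{21}$ equals $I-F^*F$ on $\clw$ and vanishes on $\clw^\perp$. So the cross-commutator has the same rank as $I-F^*F$.

\emph{Sufficiency.} Let $(\Theta,X)$ be admissible and put
\[
\Phi(z)=S_\Theta+X(z)C
\]
on $K$. Then $I-F^*F=C^*(I-X(0)^*X(0))C$ has rank $N$. By \eqref{eqn admissible}, equality holds in Lemma \ref{lem Clark} for $X(z)$, for a.e.\ $z\in\T$. So if $|h|=1/|\Delta|$, then $f\mapsto h\phi f$ is an isometry from $H^2(\D;K)$ into $L^2(\T^2)$ that intertwines $(M_z,M_\Phi)$ with multiplication by $(z,w)$.

The invariant subspace of $(M_z,M_\Phi)$ generated by $\C^{N+1}$ contains $H^2(\D;\C^{N+1})$. Whenever it contains $f\in K$, it also contains $S_\Theta f=\Phi f-XCf$. So it contains $K$ and is the whole space. The range of our isometry is therefore generated by $h\phi_0,\ldots,h\phi_N$. This proves sufficiency.

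\emph{Existence.} Take $h$ from Lemma \ref{lem h}. The $\phi_j$ are bounded and analytic, so $\log|h\phi_j|\leq P[\log|h\phi_j|]$ whenever $\phi_j\neq0$. By Jensen's inequality, $|h\phi_j|^2\leq P[|h\phi_j|^2]$. We have just seen that $h\phi_j\in L^2(\T^2)$, so $h\phi_j\in H^2(\D^2)$. Thus every admissible pair occurs.

\emph{Necessity.} Let $\clm$ have cross-commutator of rank $N$, and put $\clw=\clm\ominus z\clm$. Identify $\clm$ with $H^2(\D;\clw)$, so that multiplication by $w$ becomes $M_\Phi$ for an inner function $\Phi$. For $f,g\in\clw$, we have $z^kf\perp g$ for all $k\neq0$. Hence
\[
\langle f(z,\cdot),g(z,\cdot)\rangle_{H^2(\D)}=\langle f,g\rangle\quad\text{for a.e. }z\in\T.
\]
Applied to an orthonormal basis of $\clw$, the slices $f\mapsto f(z,\cdot)$ therefore define isometries $J_z:\clw\to H^2(\D)$, and $J_z\Phi(z)=M_wJ_z$ for a.e.\ $z$. Thus $\Phi(z)$ is a shift of multiplicity one for a.e.\ $z$.

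Put $D=(I-F^*F)^{1/2}$, and let $A$ be the partial isometry that equals $F$ on $\ker D$ and vanishes on the $N$-dimensional space $D\clw$. On $\ker D$, the function $\Phi$ is constant. So $X(z)=\Phi(z)|_{\ker A}$ is an inner function from $\ker A$ to $\ker A^*$, with $\|X(0)\|<1$. Since $\dim\ker\Phi(z)^*=1$, we get $\dim\ker A^*=N+1$.

We claim that $A^{*k}\to0$ strongly. This holds for $F^*$, which is the restriction to $\clw$ of the adjoint of a shift. Let $x_k=A^{*k}x$. The projections of the $x_k$ onto $\ker A^*$ are square summable. Hence $F^*x_k-x_{k+1}=Dy_k$ with $\sum\|y_k\|^2<\infty$, and
\[
x_k=F^{*k}x-\sum_{j<k}F^{*(k-1-j)}Dy_j.
\]
Since $\sum_q\|DF^qy\|^2\leq\|y\|^2$ for every $y$, the terms with $j\geq j_0$ have a sum of norm at most $(\sum_{j\geq j_0}\|y_j\|^2)^{1/2}$. Each of the other terms tends to $0$ as $k\to\infty$. This proves the claim.

By the Sz.-Nagy--Foias model theorem \cite[Chapter VI]{NF}, $A\cong S_\Theta$ for an $(N+1)\times N$ inner function $\Theta$. Here $\Theta(0)=0$, because $A$ is a partial isometry. After this identification, $\Phi(z)=S_\Theta+X(z)C$, and $(\Theta,X)$ is admissible by Lemma \ref{lem Clark}.

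For a.e.\ $z$, the isometry $J_z$ and the unitary of Lemma \ref{lem Clark} both intertwine $\Phi(z)$ with $M_w$. So they differ by multiplication by an inner function of $w$. The elements of $\clm$ corresponding to the standard basis of $\C^{N+1}$ are therefore $\pm h\phi_j$, with $|h|=1/|\Delta|$. The function $h$ is measurable, being the quotient of one of these elements by a nonzero minor. As shown above, these elements generate $\clm$.

\emph{Uniqueness.} A unitary equivalence of pairs $(M_z,M_\Phi)$ is implemented by a constant unitary that intertwines the functions $\Phi$. It then intertwines the operators $A=S_\Theta$, which are defined in terms of $\Phi(0)$. By the uniqueness of minimal isometric dilations, it is multiplication by a constant unitary matrix $u$, with $\Theta'=u\Theta v$ for some unitary $v$. Comparing the remaining terms of $\Phi$ gives $X'=uXv$. The converse is immediate.
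\end{proof}

For example, $\Theta=(w,0)^t$ and $X=(0,z)^t$ give $zH^2(\D^2)+wH^2(\D^2)$. The same $\Theta$ with $X=(\lambda z,\sqrt{1-\lambda^2})^t$ gives the one-edge model.

Theorem \ref{thm finite rank} shows that, without normality, the invariants are functions and not finitely many numbers, even in rank one. We have not classified general tuples with compact non-normal cross-commutators, which is the remaining part of \cite[Questions 1 and 2]{DSSS}. A natural next step is the following.

\begin{question}
Which invariant subspaces of $H^2(\D^2)$ have a compact cross-commutator of infinite rank?
\end{question}

\begin{thebibliography}{99}

\bibitem{Alek} A. B. Aleksandrov, \emph{Inner functions on compact spaces}, Funct. Anal. Appl. 18 (1984), 87--98.

\bibitem{BL} J. A. Ball and A. Lubin, \emph{On a class of contractive perturbations of restricted shifts}, Pacific J. Math. 63 (1976), 309--323.

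\bibitem{BDF} H. Bercovici, R. G. Douglas and C. Foias, \emph{On the classification of multi-isometries}, Acta Sci. Math. (Szeged) 72 (2006), 639--661.

\bibitem{BDF2} H. Bercovici, R. G. Douglas and C. Foias, \emph{Canonical models for bi-isometries}, Oper. Theory Adv. Appl. 218 (2012), 177--205.

\bibitem{BCL} C. A. Berger, L. A. Coburn and A. Lebow, \emph{Representation and index theory for $C^*$-algebras generated by commuting isometries}, J. Funct. Anal. 27 (1978), 51--99.

\bibitem{Bun} P. Buneman, \emph{A note on the metric properties of trees}, J. Combin. Theory Ser. B 17 (1974), 48--50.

\bibitem{Clark} D. N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Analyse Math. 25 (1972), 169--191.

\bibitem{DSSS} S. De, J. Sarkar, P. Shankar and Sankar T. R., \emph{Isometric pairs with compact and normal cross-commutator}, New York J. Math. 31 (2025), 1002--1065; arXiv:2401.10807.

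\bibitem{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{DR} R. G. Douglas and W. Rudin, \emph{Approximation by inner functions}, Pacific J. Math. 31 (1969), 313--320.

\bibitem{II} K. J. Izuchi and K. H. Izuchi, \emph{Rank-one commutators on invariant subspaces of the Hardy space on the bidisk}, J. Math. Anal. Appl. 316 (2006), 1--8.

\bibitem{II2} K. J. Izuchi and K. H. Izuchi, \emph{Rank-one commutators on invariant subspaces of the Hardy space on the bidisk. II}, J. Operator Theory 60 (2008), 239--251.

\bibitem{IO} K. Izuchi and S. Ohno, \emph{Selfadjoint commutators and invariant subspaces on the torus}, J. Operator Theory 31 (1994), 189--204.

\bibitem{Man} V. Mandrekar, \emph{The validity of Beurling theorems in polydiscs}, Proc. Amer. Math. Soc. 103 (1988), 145--148.

\bibitem{Nak} T. Nakazi, \emph{Invariant subspaces in the bidisc and commutators}, J. Austral. Math. Soc. Ser. A 56 (1994), 232--242.

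\bibitem{Rud} W. Rudin, \emph{Function theory in polydiscs}, Benjamin, 1969.

\bibitem{Sar} J. Sarkar, \emph{Wold decomposition for doubly commuting isometries}, Linear Algebra Appl. 445 (2014), 289--301.

\bibitem{SSW} J. Sarkar, A. Sasane and B. D. Wick, \emph{Doubly commuting submodules of the Hardy module over polydiscs}, Studia Math. 217 (2013), 179--192.

\bibitem{SS} C. Semple and M. Steel, \emph{Phylogenetics}, Oxford University Press, 2003.

\bibitem{Slo} M. S{\l}oci\'nski, \emph{On the Wold-type decomposition of a pair of commuting isometries}, Ann. Polon. Math. 37 (1980), 255--262.

\bibitem{NF} B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy, \emph{Harmonic analysis of operators on Hilbert space}, second edition, Springer, 2010.

\bibitem{Yang} R. Yang, \emph{A brief survey of operator theory in $H^2(\D^2)$}, Handbook of analytic operator theory, CRC Press, 2019, 223--258.

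\end{thebibliography}

\end{document}
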